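# Blind denoising samplers beyond low intrinsic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sampling from a compactly supported distribution on $\mathbb R^d$ by means of a denoiser that is never told the noise level. The available guarantees require either an intrinsic dimension $k$ with $k^3\ll d$, or an exact vector field together with a smooth density on a smooth manifold of codimension at least two. We show that neither restriction is needed when the training noise level is log-uniform. The continuous-time flow reproduces exactly every distribution whose support has zero Newtonian capacity, and every Ahlfors regular distribution of dimension less than $d-1$. The value $d-1$ is sharp. Further, a learned denoiser with small mean-square error attains any prescribed Wasserstein accuracy in polynomially many steps when $k/d$ is any fixed fraction below one.

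## 1. Introduction

Consider the observation model
$$Y=X+\sigma Z,\qquad X\sim\mu,\quad Z\sim\mathcal N(0,I_d),$$
where $\mu$ is a data distribution on $\mathbb R^d$ and $X$, $\sigma$, $Z$ are independent. The variance $\sigma^2$ is the time for which the data have been diffused. A standard diffusion model receives this time as an input. A *blind* denoiser does not: it approximates $D(y)=\mathbb E(X\mid Y=y)$, with $\sigma$ treated as a nuisance parameter. Kadkhodaie and Simoncelli [9] proposed to generate samples by iterating
$$y\mapsto y+h\{D(y)-y\}+\text{noise}$$
until the residual $|D(y)-y|$ is small. Such time-free samplers perform well empirically [9, 16]. We are interested in the distributions $\mu$ for which they are correct.

Two kinds of answers are available. Kadkhodaie, Pooladian, Chewi and Simoncelli [8] gave an end-to-end guarantee for a learned denoiser, by showing that the posterior distribution of $\sigma$ concentrates. For accuracy $\varepsilon$ they require $d\gtrsim\mathsf k^3/\varepsilon^2$ up to a logarithm, where $\mathsf k$ is the metric entropy of the support at a small scale. This excludes dimensions beyond $d^{1/3}$, and it limits the accuracy that can be guaranteed for a given $d$. See [15] for the estimation of $\sigma$ itself, and [14] for the geometry of the blind vector field.

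The other kind of answer concerns exact vector fields in continuous time. Lee et al. [10] proved that autonomous flow matching and a related Coulomb flow transport noise exactly onto $\mu$, provided that $\mu$ has a smooth positive density on a compact smooth manifold of codimension at least two. Lin et al. [11] obtained an infinite-horizon version under a similar hypothesis. Earlier, Poisson flows [17, 18] treated data placed in a coordinate subspace, and Christensen et al. [5] constructed time-homogeneous stochastic models that terminate on polar supports. The transport theorems of [10, 11] do not cover nonsmooth data, discretization or learning error.

Our aim is to determine how large the dimension of the data may be. Instead of estimating the unknown time scale, we eliminate it. Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2I_d)$ density. Maximizing $\phi_\sigma(z)$ over $\sigma$, or integrating it against $d\sigma/\sigma$, leaves a constant multiple of $|z|^{-d}$. Hence, under a log-uniform prior, the field $D(y)-y$ is a Coulomb field run on a state-dependent clock. We keep the clock data driven and never compare it with a noise schedule. This gives the following results.

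- The flow $\dot y=D(y)-y$ is an exact sampler for every $\mu$ whose support has zero capacity, and for every Ahlfors regular $\mu$ of dimension $s<d-1$. It can fail for $s=d-1$. Thus the critical codimension for regular measures is one.
- For data of dimension $k\le d-18$, the iteration with the residual stopping rule reaches any accuracy $\varepsilon$. It uses $(d/\varepsilon)^{O(d^2/(d-k)^2)}$ steps, and the only requirement on the denoiser is a small excess training risk.

Section 2 contains the setup and the two theorems, and Section 3 contains their proofs.

We write $B(x,t)$ for the closed ball, $\|\cdot\|$ for the Frobenius norm of a matrix, and $W_1$ for the $1$-Wasserstein distance. A density and the measure it defines are denoted by the same letter. The constant $C$ may change from line to line. It may depend on $d$, $\mu$ and $\sigma_+$ in Section 3.2, and it is absolute in Section 3.3.

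## 2. Blind sampling with unknown time scale

### 2.1. Setup

Let $d\ge3$, and let $\mu$ be a probability measure with support $K\subset B(0,1)$. Put $Y_\sigma=X+\sigma Z$ and $p_\sigma=\mu*\phi_\sigma$. Given $0\le\sigma_-<\sigma_+<\infty$, define
$$m(y)=\int_{\sigma_-}^{\sigma_+}p_\sigma(y)\frac{d\sigma}{\sigma},\qquad G(y)=\int_{\sigma_-}^{\sigma_+}\sigma^2p_\sigma(y)\frac{d\sigma}{\sigma}.$$
Under the log-uniform prior, the posterior distribution of $(X,\sigma)$ is
$$\Pi_y(dx,d\sigma)=m(y)^{-1}\phi_\sigma(y-x)\,\mu(dx)\,\frac{d\sigma}{\sigma}.$$
We denote its expectation by $\mathbb E_y$, and under $\Pi_y$ we write $Z=(y-X)/\sigma$. The blind denoiser and its residual are
$$D(y)=\mathbb E_yX,\qquad v(y)=D(y)-y .$$
They are smooth on $\mathbb R^d$ if $\sigma_->0$, and on $\Omega:=\mathbb R^d\setminus K$ if $\sigma_-=0$.

### 2.2. The continuous-time flow

Let $\sigma_-=0$. Draw $y_0\sim p_{\sigma_+}$ and solve $\dot y_t=v(y_t)$ in $\Omega$ up to the maximal time $T\le\infty$. The output is $y_\infty:=\lim_{t\uparrow T}y_t$.

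The set $K$ has *zero capacity* if $\inf\int|\nabla u|^2=0$, the infimum being over all $u\in C_c^\infty$ with $0\le u\le1$ and $u=1$ near $K$. The measure $\mu$ is (Ahlfors) *$s$-regular* if, for some $C_0$,
$$C_0^{-1}t^s\le\mu(B(x,t))\le C_0t^s,\qquad x\in K,\ 0<t\le1 .$$

**Assumption 2.1** (Size of the support). One of the following holds.

(i) $K$ has zero capacity.

(ii) $\mu$ is $s$-regular for some $s<d-1$.

**Theorem 2.2.**

1. *Under Assumption 2.1, for every $\sigma_+>0$, the limit $y_\infty$ exists a.s. and has distribution $\mu$.*
2. *There is a $(d-1)$-regular $\mu$ such that, for every $\sigma_+\ge1$, the limit $y_\infty$ exists a.s. and its distribution is at total variation distance at least $1/4$ from $\mu$.*

Starting from $\mathcal N(0,\sigma_+^2I_d)$ instead of $p_{\sigma_+}$ costs at most $1/(2\sigma_+)$ in total variation, by Pinsker's inequality.

**Remark 2.3.** Sets of finite $(d-2)$-dimensional Hausdorff measure have zero capacity, and so do countable unions of such sets [6, §4.7]. Hence (i) allows *any* probability measure on a compact subset of a countable union of submanifolds of codimension at least two. The pieces may intersect, have boundaries, and have different dimensions.

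By (3.1) below, $v$ is a time change of the Coulomb field of [10, Proposition 2] with source $p_{\sigma_+}$. The proof there uses that the field points toward the manifold nearby, whereas we need no such property. The possibility of failure in codimension one was noted in [10, Remark 1], and we include part 2 to show sharpness. We do not treat the non-gradient flow matching field of [10], nor non-regular measures whose support has positive capacity.

### 2.3. The iteration with a learned denoiser

**Assumption 2.4** (Intrinsic dimension). There are $A\ge1$ and $0\le k\le d-18$ such that, for each $t\in(0,1]$, the set $K$ can be covered by at most $(A/t)^k$ balls of radius $t$.

Let $\sigma_->0$ and $L=\log(\sigma_+/\sigma_-)$. Let $\hat D:\mathbb R^d\to B(0,1)$ be measurable, and put $\hat v(y)=\hat D(y)-y$. We measure its error by
$$\delta^2:=\frac1L\int|\hat D-D|^2\,m=\mathbb E|\hat D(Y)-X|^2-\mathbb E|D(Y)-X|^2,$$
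where $\sigma$ is log-uniform on $[\sigma_-,\sigma_+]$. This is the excess training risk. The restriction on the range of $\hat D$ is harmless, since projection onto $B(0,1)$ does not increase $\delta$.

With i.i.d. standard Gaussian vectors $\xi_n$, the sampler is
$$y_0\sim\mathcal N(0,\sigma_+^2I_d),\qquad y_{n+1}=y_n+h\hat v(y_n)+\tau\xi_n. \tag{2.1}$$
It stops at $\hat n=\min\{n:|\hat v(y_n)|\le r\}\wedge N$ and returns $\hat X=\hat D(y_{\hat n})$. The step size and the injected noise are constant in $n$.

**Theorem 2.5.** *Suppose that Assumption 2.4 holds. Let $\lambda=d/(d-k-2)$, $Q\ge\max(d,16A)$ and $S=Q^{17\lambda^2}$, and choose*
$$\sigma_+=Q,\quad\sigma_-=S^{-1},\quad r=Q^{-14\lambda},\quad h=S^{-20},\quad\tau^2=S^{-29},\quad N=\lceil S^{21}\rceil .$$
*If $\delta\le S^{-12}$, then*
$$W_1\big(\mathrm{Law}(\hat X),\mu\big)\le C/Q$$
*for an absolute constant $C$.*

Suppose that $k\le\gamma d$ for a fixed $\gamma<1$, and that $d\ge18/(1-\gamma)$. Then $\lambda\le9/\{8(1-\gamma)\}$. Accuracy $\varepsilon$ is therefore reached with $N$ and $1/\delta$ polynomial in $d$, $A$ and $1/\varepsilon$.

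**Remark 2.6.** Compared with [8], the admissible dimension grows from order $d^{1/3}$ to any fixed fraction of $d$, and the accuracy is no longer tied to $d$. On the other hand, our exponents are very large and have not been optimized. In the regime covered by [8], the step count obtained there, of order $\mathsf k/\varepsilon^2$ up to logarithms, is far smaller than ours. The constant $18$ comes from a moment estimate, and we do not claim that it is necessary.

**Remark 2.7.** Let $\mu$ be an arbitrary distribution on the unit ball of $\mathbb R^{d_0}$, and append zero coordinates as in [17, 18]. With two extra coordinates, Theorem 2.2 applies. With $d_0+18$ extra coordinates, Theorem 2.5 applies with $A=3$, $k=d_0$ and $\lambda\le2$.

## 3. Proofs

### 3.1. Preliminaries

Differentiation under the integral sign and the heat equation $\partial_\sigma p_\sigma=\sigma\Delta p_\sigma$ give
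$$\nabla G=m\,v,\qquad\Delta G=p_{\sigma_+}-p_{\sigma_-}. \tag{3.1}$$
When $\sigma_-=0$, the first identity holds on $\Omega$, and the second holds in the sense of distributions with $p_0=\mu$. Time-integrated flux identities of this type are the basis of [10].

For nonnegative $F$, the definition of $\Pi_y$ gives
$$\int\mathbb E_yF(X,\sigma,y)\,m(y)\,dy=\int_{\sigma_-}^{\sigma_+}\mathbb E F(X,\sigma,Y_\sigma)\frac{d\sigma}{\sigma}. \tag{3.2}$$
We also use that, for $a,t>0$,
$$\int_0^\infty\sigma^{-a}e^{-t^2/(2\sigma^2)}\frac{d\sigma}{\sigma}=2^{a/2-1}\Gamma(a/2)\,t^{-a}. \tag{3.3}$$
The right-hand side is at most $(\sqrt a/t)^a$ when $a\ge2$.

### 3.2. Proof of Theorem 2.2

Write $p=p_{\sigma_+}$. In all cases of the theorem, $K$ is Lebesgue null. Moreover $G\in W^{1,1}(\mathbb R^d)$, with
$$\int|\nabla G|\le\int_0^{\sigma_+}\sigma\|\nabla p_\sigma\|_{L^1}\,d\sigma\le\sqrt d\,\sigma_+ .$$

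#### 3.2.1. The endpoint distribution

The next lemma expresses the sampling error as the divergence of an unused part of the flux. Its first step is the Liouville argument familiar from gravitational allocation [3, 12].

**Lemma 3.1.** *The limit $y_\infty$ exists a.s., and its distribution $\hat\mu$ is carried by $K$. There is a measurable $w:\Omega\to[0,1]$ such that*
$$\hat\mu-\mu=\operatorname{div}(w\nabla G)\quad\text{on }\mathbb R^d. \tag{3.4}$$

*Proof.* Let $\Phi_t$ be the flow of $v$ in $\Omega$, and let $J_t=\det\nabla\Phi_t>0$. By a change of variables, the occupation measure $\mathbb E\int_0^T1_{\{y_t\in\cdot\}}dt$ has the density
$$\nu(z)=\int p(\Phi_{-t}z)J_{-t}(z)\,dt,$$
where the integral is over those $t>0$ for which $\Phi_{-t}z$ is defined. Since $\operatorname{div}(mv)=p$ on $\Omega$,
$$\frac{d}{dt}\{m(\Phi_{-t}z)J_{-t}(z)\}=-p(\Phi_{-t}z)J_{-t}(z).$$
Hence $0\le\nu\le m$. Put $w=1-\nu/m$.

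The expected length of the trajectory is $\int|v|\nu\le\int|\nabla G|<\infty$, so $y_\infty$ exists a.s. Let $U$ be an open set with compact closure in $\Omega$. If $y_\infty\in U$, then $T=\infty$ and the trajectory spends infinite time in $U$. This has probability zero because $\int_U\nu\le\int_Um<\infty$. Thus $\hat\mu(K)=1$.

Finally, for $f\in C_c^\infty$,
$$\int f\,d\hat\mu-\int fp=\int\nabla f\cdot v\,\nu=\int(1-w)\nabla f\cdot\nabla G .$$
Together with $\Delta G=p-\mu$, this gives (3.4). ∎

#### 3.2.2. Supports of zero capacity

Suppose that Assumption 2.1(i) holds. Take $u_j$ as in the definition of capacity, with $\int|\nabla u_j|^2\to0$. By the Sobolev inequality, we may assume that $u_j\to0$ a.e. Put $\chi_j=1-u_j$ and fix $M>0$.

The function $\chi_j^2(M-G)_+$ is bounded and Lipschitz, and it vanishes near $K$. Since $w\nabla G\in L^1$, mollification and truncation show that it is an admissible test function in (3.4). As $\hat\mu$ and $\mu$ are carried by $K$, we obtain
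$$\int_{\{G<M\}}w\chi_j^2|\nabla G|^2=2\int w\chi_j(M-G)_+\nabla G\cdot\nabla\chi_j .$$
The left-hand side is finite. By the Cauchy–Schwarz inequality, it is at most $4M^2\int|\nabla u_j|^2$. Letting $j\to\infty$ and then $M\to\infty$, we get $w\nabla G=0$ a.e. Therefore $\hat\mu=\mu$.

#### 3.2.3. Regular measures

Suppose that Assumption 2.1(ii) holds. If $s\le d-2$, then $K$ has finite $(d-2)$-dimensional Hausdorff measure, and the previous case applies. We may thus assume that
$$\alpha:=s-d+2\in(0,1).$$
We will use two classical results.

**(ACF)** [1], [13, Chapter 2]. Let $u_+,u_-\ge0$ be continuous subharmonic functions on $\mathbb R^d$ with $u_+u_-=0$ and $u_\pm(0)=0$. Then
$$\Psi(R)=R^{-4}\prod_\pm\int_{B(0,R)}|\nabla u_\pm|^2|z|^{2-d}dz$$
is nondecreasing in $R$, and each of the two integrals is at most $C\sup_{B(0,2R)}u_\pm^2$.

**(SMP)** [7, Theorem 8.19]. Let $a$ be measurable and bounded between two positive constants. A continuous $H^1_{\rm loc}$ solution of $\operatorname{div}(a\nabla u)=0$ on $\mathbb R^d$ that attains its supremum or infimum is constant.

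*Step 1: $\hat\mu$ has a bounded density with respect to $\mu$.* By (3.3), $G=g*\mu$ for a kernel $g$ with $0\le g(z)\le C|z|^{2-d}$ and $|\nabla g(z)|\le C|z|^{1-d}$. The bound $\mu(B(y,t))\le Ct^s$ holds for all $y\in\mathbb R^d$ and $t>0$. Summing over dyadic annuli gives
$$\int_{|x-y|\le t}|x-y|^{2-d}\mu(dx)\le Ct^\alpha,\qquad\int_{|x-y|>t}|x-y|^{1-d}\mu(dx)\le Ct^{\alpha-1}.$$
Split $\mu$ into its parts near and far from $y$. The two estimates then yield, for some $C_G>0$,
$$|G(y)-G(y')|\le C_G|y-y'|^\alpha,\qquad\int_{B(y,t)}|\nabla G|\le Ct^{s+1}. \tag{3.5}$$

Now test (3.4) with a cutoff function that equals one on $B(x,t)$ and is supported in $B(x,2t)$. For $x\in K$ and $t\le1$ we obtain
$$\hat\mu(B(x,t))\le Ct^s\le C\mu(B(x,t)).$$
By differentiation of measures, $\hat\mu=(1+\theta)\mu$ with $\theta$ bounded and $\int\theta\,d\mu=0$.

Suppose that $\hat\mu\ne\mu$. Then $\theta$ has a Lebesgue point $x_0\in K$ with $c:=\theta(x_0)>0$. Given $R_j\downarrow0$, we have
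$$\eta_j:=R_j^{-s}\int_{B(x_0,2R_j)}|\theta-c|\,d\mu\to0 .$$

*Step 2: blow-up near a maximum of $G$ on $K$.* Let $x_j$ maximize $G(x)-C_GR_j^{\alpha-1}|x-x_0|$ over $K$. Comparing with $x_0$ and using (3.5), we find that $|x_j-x_0|\le R_j$. By the triangle inequality,
$$G(x)-G(x_j)\le C_GR_j^{\alpha-1}|x-x_j|,\qquad x\in K. \tag{3.6}$$
Choose $\varepsilon_j\to0$ so slowly that $\eta_j\varepsilon_j^{-s}\to0$, and put $t_j=\varepsilon_jR_j$. Define
$$u_j(z)=\frac{G(x_j+t_jz)-G(x_j)}{t_j^\alpha},\qquad\mu_j(E)=t_j^{-s}\mu(x_j+t_jE).$$
Let $w_j$, $\theta_j$, $p^{(j)}$ be the compositions of $w$, $\theta$, $p$ with $z\mapsto x_j+t_jz$. Then (3.1) and (3.4) become
$$\Delta u_j=t_j^{2-\alpha}p^{(j)}-\mu_j,\qquad\operatorname{div}\{(w_j+c)\nabla u_j\}=(\theta_j-c)\mu_j+c\,t_j^{2-\alpha}p^{(j)}. \tag{3.7}$$
By the choice of $\varepsilon_j$, the right-hand side of the second equation tends to zero in total variation on bounded sets.

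Pass to a subsequence along which $u_j\to u$ locally uniformly, $\mu_j\to\mu_\infty$ vaguely, and $w_j\to w_\infty$ weakly-$*$ in $L^\infty$. Lower regularity gives $\mu_\infty\neq0$. Also,
$$\Delta u=-\mu_\infty,\qquad|u(z)|\le C_G|z|^\alpha .$$

If $V$ is continuous and $\Delta V$ is a signed Radon measure, then mollification and integration by parts give
$$\int\varphi^2|\nabla V|^2\le2\int\varphi^2|V|\,d|\Delta V|+4\int V^2|\nabla\varphi|^2,\qquad\varphi\in C_c^\infty .$$
Applying this to $u_j$ and to $u_i-u_j$ shows that $\nabla u_j\to\nabla u$ strongly in $L^2_{\rm loc}$. We can therefore pass to the limit in (3.7):
$$\operatorname{div}\{(w_\infty+c)\nabla u\}=0,\qquad c\le w_\infty+c\le1+c. \tag{3.8}$$

*Step 3: contradiction.* By (3.6), $u_j(z)\le C_G\varepsilon_j^{1-\alpha}|z|$ on the support of $\mu_j$. Hence $u\le0$ on the support of $\mu_\infty$. Thus $u$ is harmonic on $\{u>0\}$, so $u_+=\max(u,0)$ is subharmonic. The function $u_-=\max(-u,0)$ is subharmonic because $u$ is superharmonic.

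By (ACF), $\Psi$ is nondecreasing and $\Psi(R)\le CR^{4\alpha-4}\to0$ as $R\to\infty$. Hence $\Psi\equiv0$, and one of $u_\pm$ vanishes identically. So $u$ has a global extremum at the origin. Then (3.8) and (SMP) force $u\equiv0$, which contradicts $\mu_\infty\ne0$. This proves part 1.

#### 3.2.4. Codimension one

Let $\mu$ be the equal mixture of the uniform distributions on the spheres $\{|x|=1\}$ and $\{|x|=1/2\}$. It is $(d-1)$-regular, and Lemma 3.1 applies. A trajectory that starts in $\{|y|>1\}$ stays in this component of $\Omega$. By Anderson's inequality, for $\sigma_+\ge1$,
$$\hat\mu(\{|y|\ge1\})\ge\mathbb P(|y_0|>1)\ge\mathbb P(|Z|>1)>3/4 .$$
Since $\mu(\{|y|\ge1\})=1/2$, part 2 follows. ∎

### 3.3. Proof of Theorem 2.5

We construct an auxiliary chain whose position at a random time $\zeta$ is almost exactly $\mu$-distributed, and whose law is close to that of (2.1). The main difficulty is the stopping rule. The residual is also small near saddle points of $G$, which may lie far from the data, and we must show that the chain rarely stops there.

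Put
$$b=(2\pi)^{-d/2},\qquad\rho=Q^{-2},\qquad M=b\rho^{2-d}.$$
We use without further mention that $\lambda\ge1$, $d\le Q$, $r^{-1}\le S$, $L\le CQ^\lambda$ and $Q^2L\le CS$. Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$.

#### 3.3.1. Estimates for the potential and the residual

**Lemma 3.2.** *For $\sigma\in[\sigma_-,\sigma_+]$,*
$$\mathbb P\{G(Y_\sigma)>M\}\le(\rho/\sigma)^{d-2},\qquad\mathbb P\{G(Y_\sigma)\le4M\}\le(Q^{3\lambda}\sigma)^8. \tag{3.9}$$
*For $\sigma\in[\sigma_-,2\sigma_-]$,*
$$\mathbb P\{|v(Y_\sigma)|>r/2\}\le4/Q. \tag{3.10}$$

*Proof.* We have $\int p_\sigma p_{\sigma'}\le b(\sigma^2+\sigma'^2)^{-d/2}$. Integrating against $\sigma'd\sigma'$ gives $\mathbb EG(Y_\sigma)\le b\sigma^{2-d}$. The first bound follows from Markov's inequality.

Now let $\sigma\le1$. Partition $K$ into at most $(A/\sigma)^k$ Borel sets with masses $a_i$, each contained in a ball $B(c_i,\sigma)$. For $x\in B(c_i,\sigma)$ we have $|y-x|^2\ge|y-c_i|^2/2-\sigma^2$. Hence
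$$p_\sigma(y)\le e^{1/2}b\,\sigma^{-d}\sum_ia_ie^{-|y-c_i|^2/(4\sigma^2)} .$$
Take square roots, integrate, and use $\sum_i\sqrt{a_i}\le(A/\sigma)^{k/2}$. This gives, for $t>0$,
$$\mathbb P\{p_\sigma(Y_\sigma)\le bt\}\le\sqrt{bt}\int\sqrt{p_\sigma}\le e^{1/4}\sqrt t\,(4A)^{d/2}\sigma^{(d-k)/2}. \tag{3.11}$$
Since $p_{\sigma'}\ge2^{-d}p_\sigma$ for $\sigma'\in[\sigma,2\sigma]$, we also have
$$m\ge2^{-d-1}p_\sigma,\qquad G\ge2^{-d-1}\sigma^2p_\sigma .$$
Applying (3.11) with $t=2^{d+3}\rho^{2-d}\sigma^{-2}$ yields
$$\mathbb P\{G(Y_\sigma)\le4M\}\le(16A/\rho)^{d/2}\sigma^{(d-k-2)/2}\le(Q^{3\lambda}\sigma)^{(d-k-2)/2}.$$
As $d-k-2\ge16$, this proves the second bound when $Q^{3\lambda}\sigma\le1$. Otherwise the bound is trivial.

For (3.10), split $\mathbb E_y|X-y|$ according to whether $|X-y|\le r/4$, and use (3.3) with $a=d$:
$$|v(y)|\le\frac r4+\frac r4\cdot\frac{b(4\sqrt d/r)^d}{m(y)} .$$
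So $|v(y)|>r/2$ implies $p_\sigma(y)\le2b(8\sqrt d/r)^d$. By (3.11), the probability in (3.10) is at most
$$2(32A\sqrt d/r)^{d/2}\sigma^{(d-k)/2}\le2(Q^{16\lambda^2}\sigma)^{(d-k)/2}\le4/Q .\qquad∎$$

We next bound derivatives. Let
$$W=\frac{X-y}{\sigma^2},\qquad\bar W=W-\mathbb E_yW,\qquad H(y)=d+\mathbb E_y\frac{|Z|^2+d}{\sigma^2}.$$
Differentiating $\Pi_y$ gives $\nabla\log m=\mathbb E_yW$ and
$$\partial_iD=\mathbb E_y[(X-D)W_i],\qquad\partial_i\partial_jD=\mathbb E_y[(X-D)(\bar W_i\bar W_j-1_{\{i=j\}}\sigma^{-2})].$$
Similarly, $\nabla\log G=v/\mathbb E_y\sigma^2$ and $\nabla^2G=m\,\mathbb E_y(ZZ^\top-I_d)$. Since $|X-D|\le2$, for every unit vector $e$ we get
$$\|\nabla v\|\le3\sqrt H,\quad|\Delta v|\vee|\partial_e^2v|\le2H,\quad|\nabla\log m|\le\sqrt H,\quad|\nabla\log G|\le|v|H. \tag{3.12}$$

By (3.3), $G(y)\le b\{\sqrt d/\operatorname{dist}(y,K)\}^{d-2}$. Therefore $G(y)\ge M$ implies $|y|\le2$ and $|v(y)|\le3$. The inequality $|v(y)|\le3r$ also implies $|y|\le2$.

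On $B(0,2)$ we have $|Z|\le3S$ under $\Pi_y$, and $m\le S^2G$. Hence, on this ball, $H\le CS^4$, $|\nabla G|\le3S^2G$, and the operator norm of $\nabla^2G$ is at most $CS^4G$. It follows that the two functions
$$\chi=\psi\big(|v|^2/(4r^2)\big),\qquad f=\psi(G/M) \tag{3.13}$$
have gradients and Hessians bounded by $CS^6$ in operator norm.

The following lemma shows that little flux passes through the region where the residual is small but the potential is not yet large.

**Lemma 3.3.** $\displaystyle\int_{\{G\le2M\}}|v\cdot\nabla\chi|\,m\le C/Q$.

*Proof.* By Jensen's inequality, (3.2), the Cauchy–Schwarz inequality and (3.9),
$$\int_{\{G\le4M\}}H^{3/2}m\le Cd^{3/2}\Big(L+\int_0^\infty\min\{1,(Q^{3\lambda}\sigma)^4\}\frac{d\sigma}{\sigma^4}\Big)\le CQ^{11\lambda}.$$
Let $\omega=m\,\psi(G/(2M))$. By (3.12), and because $|v|\le3$ on $\{G\ge M\}$,
$$|\nabla\omega|\le CHm\,1_{\{G\le4M\}} .$$

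Let $\mathrm{pr}$ be the Euclidean projection onto $B(0,3r)$. This map is Lipschitz and monotone. Hence $\sum_i\partial_iv\cdot\partial_i\mathrm{pr}(v)$ is nonnegative a.e., and it equals $\|\nabla v\|^2$ on $\{|v|<3r\}$. We integrate by parts. There is no boundary term, since $\omega$ has Gaussian decay and the derivatives of $v$ grow at most polynomially. We obtain
$$\int_{\{|v|<3r\}}\|\nabla v\|^2\omega\le-\int\mathrm{pr}(v)\cdot\Big(\omega\Delta v+\sum_i\partial_i\omega\,\partial_iv\Big)\le Cr\int_{\{G\le4M\}}H^{3/2}m\le CQ^{-3\lambda}.$$

Now $|v\cdot\nabla\chi|\le C\|\nabla v\|1_{\{|v|<3r\}}$, and $\omega=m$ on $\{G\le2M\}$. Since $\int m=L$, the Cauchy–Schwarz inequality bounds the integral in the lemma by $C(LQ^{-3\lambda})^{1/2}\le C/Q$. ∎

#### 3.3.2. An auxiliary chain

The chain below resamples from the posterior at each step, as in [2], and has a random terminal time, as in [5]. Let $\ell=-\log(1-h)\ge h$, and write $m_J=\int_Jp_\sigma\,d\sigma/\sigma$ for an interval $J$. Define the probability densities
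$$\pi_0=\ell^{-1}m_{[(1-h)\sigma_+,\,\sigma_+]},\qquad\pi_1=\ell^{-1}m_{[\sigma_-,\,\sigma_-/(1-h)]}.$$
For $\sigma\ge\sigma_-$, put
$$\beta(\sigma)=1-h-\sqrt{(1-h)^2-\tau^2/\sigma^2},\qquad\text{so that}\quad0\le\beta(\sigma)\le2\tau^2/\sigma^2\le h .$$

Start from $y_0\sim\pi_0$. Given the past, draw $(X_n,\sigma_n)\sim\Pi_{y_n}$ and an independent $\xi_n\sim\mathcal N(0,I_d)$, and set
$$y_{n+1}=y_n+\{h+\beta(\sigma_n)\}(X_n-y_n)+\tau\xi_n. \tag{3.14}$$
Use this rule for $n\le\zeta$, where
$$\zeta=\min\{n:(1-h)\sigma_n<\sigma_-\},$$
and use the update in (2.1) for $n>\zeta$. Let $\mathcal F_n$ be generated by $y_0$ and all draws with index less than $n$. Then $\{\zeta\ge n\}\in\mathcal F_n$.

**Lemma 3.4.** *We have $\zeta<\infty$ a.s. and $y_\zeta\sim\pi_1$. For every measurable $F\ge0$,*
$$\mathbb E\sum_{n\le\zeta}F(y_n)\le\frac1h\int Fm. \tag{3.15}$$

*Proof.* Let $\mathsf R$ be the sub-Markov kernel of (3.14) restricted to the event $(1-h)\sigma_n\ge\sigma_-$. If $y=x+\sigma Z$, then
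$$x+\{1-h-\beta(\sigma)\}(y-x)+\tau\xi\sim\mathcal N\big(x,(1-h)^2\sigma^2I_d\big).$$
By (3.2) and the scale invariance of $d\sigma/\sigma$,
$$m\mathsf R=m_{[\sigma_-,\,(1-h)\sigma_+]}=m-\ell\pi_0 .$$
Iterating gives $\ell\sum_{n\ge0}\pi_0\mathsf R^n\le m$. Since $\pi_0\mathsf R^n=\mathbb P(y_n\in\cdot,\ \zeta\ge n)$, this proves (3.15). In particular, $\mathbb E(\zeta+1)\le L/h$.

Let $q(y)=\Pi_y\{(1-h)\sigma<\sigma_-\}$. The distribution of $y_\zeta$ is
$$q\sum_n\pi_0\mathsf R^n\le\ell^{-1}qm=\pi_1 .$$
Both sides are probability measures, so they are equal. ∎

Let $F$ be either function in (3.13). On $\{\zeta\ge n\}$, Taylor's formula gives
$$\mathbb E\{F(y_{n+1})-F(y_n)\mid\mathcal F_n\}\le h\,v\cdot\nabla F(y_n)+\mathcal E(y_n), \tag{3.16}$$
where
$$\mathcal E(y)=CS^6\,\mathbb E_y\big[\tau^2|Z|/\sigma+h^2\sigma^2|Z|^2+\tau^2d\big].$$
By (3.15) and (3.2),
$$\mathbb E\sum_{n\le\zeta}\mathcal E(y_n)\le\frac{CS^6}{h}\big(\tau^2\sqrt d\,S+h^2dQ^2+\tau^2dL\big)\le C/Q. \tag{3.17}$$

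#### 3.3.3. The stopping rule

In this subsection, $\hat n$ and $\hat X$ are computed from the auxiliary chain. Define
$$n_1=\min\{n:G(y_n)\ge2M\},\qquad n_2=\min\{n:|v(y_n)|\le2r\},$$
$$n_3=\min\{n\ge n_1:G(y_n)\le M\}.$$
We claim that each of the following events has probability at most $C/Q$.

(a) *$\zeta>N$, or $|\hat v(y_n)-v(y_n)|>r/2$ for some $n\le\zeta$.* By (3.15) and Markov's inequality, the probability is at most $L/(hN)+4L\delta^2/(hr^2)\le C/Q$.

(b) *$|v(y_\zeta)|>r/2$.* The bound follows from (3.10), because $y_\zeta\sim\pi_1$.

(c) *$n_2\le n_1\wedge(\zeta+1)$.* Let $n_*=n_1\wedge n_2\wedge(\zeta+1)$, which is an integrable stopping time. On the event in question, $\chi(y_{n_*})=1$. For $n<n_*$ we have $G(y_n)<2M$ and $n\le\zeta$. Optional stopping and (3.15)–(3.17) give
$$\mathbb E\chi(y_{n_*})\le\mathbb P(|y_0|\le2)+\int_{\{G\le2M\}}|v\cdot\nabla\chi|\,m+C/Q .$$
The first term is at most $C/Q$, since the first coordinate of $y_0$ has density at most $C/Q$. Lemma 3.3 bounds the second term.

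(d) *$n_3\le\zeta$.* By (3.1), $v\cdot\nabla f=\psi'(G/M)\,m|v|^2/M\le0$. Also $f\ge0$, $f(y_{n_1})=0$ and $f(y_{n_3})=1$ whenever these times are finite. Hence (3.16) and (3.17) give
$$\mathbb P(n_3\le\zeta)\le\mathbb E\{f(y_{n_3\wedge(\zeta+1)})-f(y_{n_1\wedge(\zeta+1)})\}\le C/Q .$$

Suppose that none of these events occurs. By (a) and (b), $\hat n\le\zeta\le N$ and $|\hat v(y_{\hat n})|\le r$. By (a) again, $n_2\le\hat n$. Then (c) gives $n_1<\hat n$, and (d) gives $G(y_n)>M$ for all $\hat n\le n\le\zeta$. Consequently,
$$|\hat X-y_\zeta|\le r+\Lambda,$$
where
$$\Lambda:=2h\sum_{n\le\zeta}|X_n-y_n|1_{\{G(y_n)>M\}}+2\tau\max_{n\le N}\Big|\sum_{i<n}\xi_i\Big|.$$
By (3.15), (3.2), the Cauchy–Schwarz inequality, (3.9) and Doob's inequality,
$$\mathbb E\Lambda\le2\sqrt d\int_0^\infty\min\{1,(\rho/\sigma)^{(d-2)/2}\}\,d\sigma+4\tau\sqrt{dN}\le C/Q .$$

Since $y_\zeta\sim\pi_1$, on an extension of the probability space there is $X^*\sim\mu$ with $\mathbb E|y_\zeta-X^*|\le2\sqrt d/S$. We always have $|\hat X-X^*|\le2$. Therefore
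$$\mathbb E|\hat X-X^*|\le C/Q\quad\text{for the auxiliary chain.} \tag{3.18}$$

#### 3.3.4. Comparison with the sampler

It remains to compare the two path laws. We use relative entropy, as is standard for diffusion samplers [4]. Fix $y$, and consider three distributions for the next position:

- $P_1$, given by (3.14);
- $P_2$, given by (3.14) with $\beta$ replaced by zero;
- $P_3=\mathcal N(y+h\hat v(y),\tau^2I_d)$, given by (2.1).

The Donsker–Varadhan inequality, applied to $\log(dP_2/dP_3)$, gives
$$\mathrm{KL}(P_1\|P_3)\le2\,\mathrm{KL}(P_1\|P_2)+\log\int\frac{dP_2}{dP_3}\,dP_2 .$$
By joint convexity of relative entropy,
$$\mathrm{KL}(P_1\|P_2)\le\frac{\mathbb E_y[\beta(\sigma)^2|X-y|^2]}{2\tau^2}\le2\tau^2\,\mathbb E_y\frac{|Z|^2}{\sigma^2}.$$

Let $X'$ be an independent copy of $X$ under $\Pi_y$. We have $h^2/\tau^2=S^{-11}$, $|X-\hat D(y)|\le2$, and $e^x\le1+x+x^2$ for $|x|\le1$. A Gaussian integration therefore gives
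$$\begin{aligned}\int\frac{dP_2}{dP_3}\,dP_2&=\mathbb E_y\exp\big\{S^{-11}(X-\hat D(y))\cdot(X'-\hat D(y))\big\}\\&\le1+S^{-11}|D(y)-\hat D(y)|^2+16S^{-22}.\end{aligned}$$

For the initial distributions, convexity gives
$$\mathrm{KL}\big(\pi_0\,\|\,\mathcal N(0,\sigma_+^2I_d)\big)\le\frac1{2Q^2}+Cdh^2\le\frac C{Q^2}.$$

Now apply the chain rule to $(y_0,\dots,y_N)$. By convexity, conditioning the auxiliary chain on $\mathcal F_n$ instead of $(y_0,\dots,y_n)$ can only increase each term. Steps with $n>\zeta$ then contribute nothing. By (3.15) and (3.2), the relative entropy of the auxiliary path law with respect to that of (2.1) is at most
$$\frac C{Q^2}+\frac1h\big(2\tau^2dS^2+S^{-11}L\delta^2+16S^{-22}L\big)\le\frac C{Q^2}.$$

By Pinsker's inequality, the two path laws are within $C/Q$ in total variation. In both cases, $\hat X$ is the same $B(0,1)$-valued function of $(y_0,\dots,y_N)$. Its two distributions are therefore within $C/Q$ in $W_1$. Combining this with (3.18) proves the theorem. ∎
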